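\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\gv}{\mf{g}^\vee}
\newcommand{\U}{\mc{U}}
\newcommand{\A}{\mc{A}}
\newcommand{\V}{\mc{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mc{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Gr}{Gr}

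\begin{document}

\title{A Kostant theorem for Gaudin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modules induced from characters of the Gaudin algebra of a complex simple Lie algebra with a regular nilpotent shift. This includes the quantum shift of argument subalgebra of the enveloping algebra. The characters are opers for the dual Lie algebra on the projective line. Our main result, valid in all types, is that the module attached to an oper of Coxeter type at infinity is irreducible as soon as the monodromies at the finite singular points are regular. With no hypothesis on the monodromy, the module has an irreducible socle and exactly one line of Gaudin eigenvectors. For $\mf{sl}_2$ and a single finite point, we recover the irreducibility of nondegenerate Whittaker modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

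A basic way to construct representations of a Lie algebra is to induce characters from a large commutative subalgebra of its enveloping algebra. Every module generated by a joint eigenvector is a quotient of such an induced module, so the first thing to ask about the subalgebra is when its induced modules are irreducible. For the Gelfand--Tsetlin subalgebra this question has a well developed theory \cite{FO14}. For the quantum shift of argument subalgebras and Gaudin algebras of Rybnikov \cite{Ryb} and Feigin--Frenkel--Toledano Laredo \cite{FFT}, which exist in every type, much less is known. Characters of a Gaudin algebra are opers on $\PP^1$ for the Langlands dual Lie algebra. The induced modules are the systems of differential equations which underlie the ramified Hecke eigensheaves of \cite{FFT}, so one expects their irreducibility to be governed by the oper. In this paper we prove such an irreducibility theorem for a regular nilpotent shift and for the opers whose slope at infinity is as large as possible. We call these \emph{Coxeter opers}; they form the complement of a hyperplane in the space of all characters. Our main result is as follows.

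\begin{theorem}\label{main}
(Theorem \ref{eigenvectors}, Theorem \ref{criterion}) Let $\g$ be a complex simple Lie algebra and let $\nabla$ be a Coxeter oper with finite singular points $z_1,\dots,z_N$. If the monodromy of $\nabla$ around each $z_j$ is a regular element of the dual group, then the induced $\g^{\oplus N}$-module $M(\nabla)$ is irreducible. In this case $M(\nabla)$ is the only irreducible module containing a Gaudin eigenvector with eigenvalue $\nabla$, and its Gaudin eigenvectors form a single line.
\end{theorem}

Earlier work on these induced modules concerns their existence. Futorny--Ovsienko \cite{FO05} showed how a complete intersection property of symbols implies freeness over a commutative subalgebra, and hence that the induced modules are nonzero. For shift of argument subalgebras this property was raised by Futorny--Molev \cite{FM} and proved for all regular shifts by Moreau \cite{Mor}. The finite-dimensional quotients are described by Feigin--Frenkel--Rybnikov \cite{FFRy}. On the geometric side, eigensheaves attached to unramified opers were built by Beilinson--Drinfeld \cite{BD}, and irreducibility of unramified eigensheaves was studied by F\ae rgeman--Raskin \cite{FR}. Zhu \cite{Zhu} treated the rigid Frenkel--Gross oper, which also has a singularity of Coxeter type. The opers of Theorem \ref{main} are wildly ramified and in general far from rigid. To our knowledge, the irreducibility of their induced modules was open for Lie algebras of rank greater than one. When $\g=\mf{sl}_2$ and $N=1$, the $M(\nabla)$ are the nondegenerate Whittaker modules, and Theorem \ref{main} is the rank one case of Kostant's theorem \cite{Kos78}.

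We now describe the results and the method more precisely. Let $r$ be the rank of $\g$, let $h$ be its Coxeter number, and put $D=Nrh/2$. Let $f$ be a principal nilpotent element and $e_\theta$ a highest root vector. The Gaudin algebra $\A$ is a commutative subalgebra of $\U=\U(\g^{\oplus N})$. We introduce a filtration of $\U$, in the spirit of the Kazhdan filtration \cite{Kos78,GG}, in which exactly one generator of $\A$ has degree zero and all others have positive degree. Passing to the associated graded module forgets the points $z_j$ and all coordinates of $\nabla$ except one. What remains is the scheme $X$ of polynomials
\[
\varphi(w)=f+\varphi_1w+\dots+\varphi_Nw^N\in\g[w]
\]
which have the same invariants as $f+we_\theta$. We prove that $X$ is reduced and irreducible by comparing it with an affine Springer fiber. Comparisons of this kind for homogeneous Hitchin fibers appear in \cite{OY,BBMY}; we prove the one we need directly. The outcome is a structure theorem which holds for every Coxeter oper. We write $\Dim$ for Gelfand--Kirillov dimension.

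\begin{theorem}\label{structure}
(Theorem \ref{graded}, Theorem \ref{eigenvectors}, Theorem \ref{socle}) Let $\nabla$ be a Coxeter oper.
\begin{enumerate}[label=(\roman*)]
\item $\Dim M(\nabla)=D$, and the quotient of $M(\nabla)$ by any nonzero submodule has smaller dimension.
\item Every eigenvector of $\A$ in $M(\nabla)$ is a multiple of the canonical generator.
\item $M(\nabla)$ has a unique irreducible submodule, and the annihilator of $M(\nabla)$ is a minimal primitive ideal.
\end{enumerate}
\end{theorem}

By (i), a proper irreducible quotient of $M(\nabla)$ is annihilated by a primitive ideal which is not minimal. To obtain Theorem \ref{main}, we show that every such ideal contains certain determinants in the Gaudin Hamiltonians whose simultaneous vanishing is incompatible with regular monodromy. For most central characters there are no such ideals, and we get a classification with no condition on $\nabla$. Call the central character of the Verma module of highest weight $\lambda$ \emph{nonresonant} if $\langle\lambda+\rho,\beta^\vee\rangle$ is not a nonzero integer for any root $\beta$.

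\begin{corollary}
(Corollary \ref{classification}) Fix a nonresonant central character of $\U$. The irreducible modules with this central character which contain a Gaudin eigenvector whose eigenvalue is a Coxeter oper are parameterized by $\C^\times\times\C^{D-1}$.
\end{corollary}

The hypothesis on the monodromy in Theorem \ref{main} cannot be dropped (Remark \ref{sharp}). We do not prove that it is necessary in all cases, and we do not treat opers of other slopes.

The paper is arranged as follows. In Section \ref{modules} we define the modules $M(\nabla)$ and the filtration of $\U$. Section \ref{variety} is devoted to the geometry of $X$. In Section \ref{description} we identify the associated graded module of $M(\nabla)$ and prove Theorem \ref{structure}. Section \ref{irreducibility} contains the proof of Theorem \ref{main}. Appendix \ref{preliminaries} states the standard results which we use along the way.

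\section{A family of Gaudin modules}\label{modules}

In this section we recall the Gaudin algebra, define the modules to be studied, and compute the symbols of the Gaudin Hamiltonians.

Let $G$ be the adjoint group of $\g$, and identify $\g^*$ with $\g$ using the Killing form $(\cdot,\cdot)$. Fix a Cartan subalgebra and a system of positive roots, with highest root $\theta$. The half-sum $\rho^\vee$ of the positive coroots is a cocharacter of $G$, and it defines the grading $\g=\bigoplus_{|l|<h}\g_l$ by height. Let $f\in\g_{-1}$ be a regular nilpotent element, and let $e_{\pm\theta}$ span $\g_{\pm(h-1)}$. The degrees of the basic invariants of $\g$ are $d_1\le\dots\le d_r$. They satisfy $d_1=2$, $d_r=h$, $d_i<h$ for $i<r$, and
\begin{equation}\label{count}
\dim\g=rh+r,\qquad d_1+\dots+d_r=rh/2+r.
\end{equation}
Fix $N\ge1$ and distinct points $z_1,\dots,z_N\in\C$. For $x\in\g$, we write $x^{(j)}\in\U=\U(\g^{\oplus N})$ for $x$ placed in the $j$th summand.

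\subsection{The Gaudin algebra and opers}

Let $\g_-=u^{-1}\g[u^{-1}]$, graded by $\deg xu^{-k}=k$. For $\mu\in\g$ and $t\in\C-\{z_1,\dots,z_N\}$, the formula
\[
\Phi_t(xu^{-k})=\delta_{k,1}(\mu,x)+\sum_{j=1}^N\frac{x^{(j)}}{(z_j-t)^k}
\]
defines an algebra homomorphism $\Phi_t:\U(\g_-)\to\U$.

Let $\gv$ be the Langlands dual Lie algebra and $G^\vee$ its adjoint group. Weights of $\g$ lie in the Cartan subalgebra of $\gv$. In particular, the half-sum $\rho$ of the positive roots of $\g$ defines the grading of $\gv$ by height. Let $p_{-1}\in\gv$ be a regular nilpotent element of degree $-1$. Complete $p_{-1}$ and $2\rho$ to an $\mf{sl}_2$-triple, and let $p_1,\dots,p_r$ be a basis of the centralizer of its third member with $\deg p_i=d_i-1$. In this paper an \emph{oper} is a connection
\begin{equation}\label{oper}
\nabla=\partial_t+p_{-1}+\sum_{i=1}^ra_i(t)p_i,
\end{equation}
where $a_i(t)$ is a rational function whose finite poles lie among the $z_j$ and have order at most $d_i$. In the coordinate $y=t-z_j$, the gauge transformation $y^\rho$ turns $y\nabla$ into $y\partial_y+R_j(y)$, where
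\begin{equation}\label{local}
R_j(y)=p_{-1}-\rho+\sum_{i=1}^ry^{d_i}a_i(z_j+y)p_i\in\gv[[y]].
\end{equation}
We call $R_j(0)$ the \emph{residue} of $\nabla$ at $z_j$.

The next theorem collects what we need to know about the Feigin--Frenkel center. Part (i) is from \cite{FF}. Part (ii) is from \cite{FFRe} for $\mu=0$ and from \cite{Ryb,FFT} in general. In part (iii), the description of the eigenvalues is from \cite{FFT} and the diagonalizability is from \cite{FFRy}.\footnote{The sign conventions in these references differ by the antipode of $\U(\g_-)$ and by the sign of $\mu$. We absorb the first difference into the choice of the $S_i$. The second does not affect the statement.}

\begin{theorem}\label{known}
There are elements $S_1,\dots,S_r\in\U(\g_-)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $S_i$ is $\g$-invariant and homogeneous of degree $d_i$. Modulo products of fewer than $d_i$ elements of $\g_-$, it is a polynomial $P_i$ in the elements $xu^{-1}$, and $P_1,\dots,P_r$ are free generators of $S(\g)^\g=\C[\g]^G$.
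\item For every $\mu$ and $z_1,\dots,z_N$, the elements $H_i(t)=\Phi_t(S_i)$, for all $i$ and $t$, generate a commutative subalgebra $\A\subset\U$.
\item Let $V$ be the irreducible finite-dimensional $\U$-module of highest weight $(\lambda_1,\dots,\lambda_N)$. For $(z_1,\dots,z_N,\mu)$ in a Zariski dense set, $\A$ acts diagonalizably on $V$. If $\chi:\A\to\C$ is one of the eigenvalues, then the oper with coefficients $a_i(t)=\chi(H_i(t))$ has trivial monodromy around each $z_j$, and its residue there is conjugate, up to sign, to $\lambda_j+\rho$.
\end{enumerate}
\end{theorem}

The algebra $\A$ is the \emph{Gaudin algebra} with shift $\mu$. For $N=1$ it is the quantum shift of argument subalgebra. By (i), $H_i(t)$ is a rational function of $t$ with a pole of order at most $d_i$ at each $z_j$. Its coefficient of $(z_j-t)^{-d_i}$ is a central element of the $j$th copy of $\U(\g)$ with symbol $P_i$. These $Nr$ coefficients therefore freely generate the center of $\U$.

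\subsection{Coxeter opers and their modules}

From now on $\mu=f$, except in the proof of Lemma \ref{minors}.

\begin{definition}\label{coxeter}
The oper (\ref{oper}) is a \emph{Coxeter oper} if all $a_i(t)$ vanish at $t=\infty$ and
\[
\kappa=\lim_{t\to\infty}t\,a_r(t)\neq0.
\]
The \emph{Gaudin module} $M(\nabla)$ is the quotient of $\U$ by the left ideal generated by all $H_i(t)-a_i(t)$. We denote the image of $1$ by $v_\nabla$.
\end{definition}

A Coxeter oper has an irregular singularity of slope $(h-1)/h$ at infinity. We will see in Lemma \ref{symbols} that the $H_i(t)$ vanish at infinity, and that $\lim tH_r(t)$ is a nonzero multiple of $\sum_je_{-\theta}^{(j)}$. Hence a character $\chi$ of $\A$ gives a Coxeter oper exactly when
\[
\chi\Big(\sum_je_{-\theta}^{(j)}\Big)\ne0,
\]
and then $M(\nabla)=\U\otimes_\A\C_\chi$. Conversely, Theorem \ref{graded} shows that $M(\nabla)\neq0$, so every Coxeter oper comes from a character.

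\subsection{A filtration of the enveloping algebra}

Put $w=t^{-1}$. For $x\in\g$ and $m\ge1$, let $x_m=-\sum_jz_j^{m-1}x^{(j)}$. Then
\[
\Phi_t(xu^{-1})=(f,x)+\sum_{m\ge1}x_mw^m,\qquad [x_m,x'_n]=-[x,x']_{m+n-1}.
\]
As $x$ runs through a homogeneous basis of $\g$, the $x_m$ with $1\le m\le N$ form a basis of $\g^{\oplus N}$. For $m>N$, the element $x_m$ is a linear combination of $x_1,\dots,x_N$. We set
\begin{equation}\label{degree}
\deg x_m=hm+l-1\qquad\text{for } x\in\g_l,\ 1\le m\le N,
\end{equation}
and let $F_n\U$ be the span of the products of these elements of total degree at most $n$. The degrees (\ref{degree}) are positive, except that $\deg(e_{-\theta})_1=0$. In particular $F_{-1}\U=0$.

The commutation relation gives
\begin{equation}\label{commutator}
[F_a\U,F_b\U]\subset F_{a+b-(h-1)}\U.
\end{equation}
Since $h\ge2$, the Poincar\'e--Birkhoff--Witt theorem identifies $\gr\U$ with the algebra of polynomial functions on the affine space
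\[
\V=\{\varphi=f+\varphi_1w+\dots+\varphi_Nw^N\mid\varphi_m\in\g\},
\]
where $x_m$ becomes the function $\varphi\mapsto(x,\varphi_m)$. By (\ref{commutator}), this algebra carries a Poisson bracket of degree $1-h$. With the convention that $\varphi_m=0$ for $m>N$, it is given by
\begin{equation}\label{poisson}
\{x_m,x'_n\}(\varphi)=-([x,x'],\varphi_{m+n-1}).
\end{equation}

Expand $H_i(t)=\sum_{k\ge0}H_{i,k}w^k$ at infinity, and define functions $P_{i,k}$ on $\V$ by $P_i(\varphi(w))=\sum_kP_{i,k}(\varphi)w^k$.

\begin{lemma}\label{symbols}
The element $H_{i,k}$ lies in $F_{hk-d_i}\U$, and its image in $\gr_{hk-d_i}\U$ is $P_{i,k}$. In particular, $H_{i,0}=0$ and the functions $P_{i,k}$ Poisson commute. Moreover, $H_{r,1}$ is a nonzero multiple of $(e_{-\theta})_1$.
\end{lemma}

\begin{proof}
Say that a series $\sum b_kw^k\in\U[[w]]$ has weight at most $n$ if $b_k\in F_{n+hk}\U$ for all $k$. Such bounds add under multiplication. For $x\in\g_l$, the series $\Phi_t(xu^{-1})$ has weight at most $l-1$, because $(f,x)=0$ unless $l=1$. Its leading part is $(x,\varphi(w))$, since the terms with $m>N$ have smaller weight. The series $\Phi_t(xu^{-k})$ is a multiple of $\partial_t^{k-1}\Phi_t(xu^{-1})$, so it has weight at most $l-1-h(k-1)$.

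By Theorem \ref{known}(i), $S_i$ is a sum of products of elements $xu^{-k}$ in which the heights $l$ add up to $0$ and the exponents $k$ add up to $d_i$. The image of such a product with $a$ factors has weight at most
\[
-a-h(d_i-a)=-d_i-(h-1)(d_i-a).
\]
Thus $H_i(t)$ has weight at most $-d_i$, and only the products with $a=d_i$ contribute to its leading part. This leading part is $P_i(\varphi(w))$, which proves the first assertion. The Poisson commutativity follows from Theorem \ref{known}(ii).

Finally, $H_{r,1}$ lies in $F_0\U=\C[(e_{-\theta})_1]$, so it equals its symbol. This symbol is the linear function $dP_r(f)(\varphi_1)$, which is nonzero because $f$ is regular.
\end{proof}

\section{A variety of polynomial Lax matrices}\label{variety}

In this section we study the common zero scheme of the symbols of the equations defining $M(\nabla)$. We use the facts on regular elements recalled in Appendix \ref{regular elements}.

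Put $E=f+e_\theta$ and $\gamma=f+we_\theta\in\V$. If $w=\tau^h$, then
\begin{equation}\label{homogeneous}
\gamma=\tau\Ad(\tau^{\rho^\vee})E.
\end{equation}
Hence $P_i(\gamma)=\tau^{d_i}P_i(E)$. This is a polynomial in $w$, so it vanishes for $i<r$. Since $E$ is not nilpotent, $P_r(E)\neq0$. Given $\kappa\ne0$, we rescale $e_\theta$ so that $P_r(\gamma)=\kappa w$.

\begin{definition}
Let $X\subset\V$ be the closed subscheme defined by the equations
\begin{equation}\label{equations}
P_{i,k}=\delta_{i,r}\delta_{k,1}\kappa,\qquad 1\le i\le r,\quad1\le k\le Nd_i.
\end{equation}
Let $X^\circ\subset X$ be the open subscheme where $\varphi_N$ is a regular element of $\g$.
\end{definition}

The points of $X$ are the $\varphi\in\V$ with $P_i(\varphi)=P_i(\gamma)$ for all $i$. By (\ref{count}), we have $\dim\V=2D+Nr$ and there are $D+Nr$ equations. So every irreducible component of $X$ has dimension at least $D$.

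\subsection{Irreducibility}

We begin by showing that the points of $X$ are conjugate to each other over the polynomial ring.

\begin{lemma}\label{conjugacy}
For every point $\varphi$ of $X$ there is $g\in G(\C[w])$ such that $\Ad(g)\gamma=\varphi$.
\end{lemma}

\begin{proof}
The polynomials $\gamma$ and $\varphi$ have the same invariants and the same regular value $f$ at $w=0$. By Hensel's lemma and Theorem \ref{kostant}(ii), there is $g_0\in G(\C[[w]])$ with $\Ad(g_0)\gamma=\varphi$. Put $b=g_0\tau^{\rho^\vee}$. Then $\Ad(b)E=\tau^{-1}\varphi(\tau^h)$ by (\ref{homogeneous}).

Let $T$ be the centralizer of $E$ in $G$. It is a maximal torus, with Lie algebra $\mf{t}$. The map $\tau\mapsto\tau^{-1}\varphi(\tau^h)$ is a morphism from $\C^\times$ to the orbit $G/T$ of $E$. Line bundles on $\C^\times$ are trivial, so this morphism lifts to an element $a\in G(\C[\tau^{\pm1}])$. Then $a^{-1}b$ lies in
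\[
T(\C((\tau)))=T(\C[\tau^{\pm1}])\times T^+,\qquad T^+=\exp(\tau\mf{t}[[\tau]]).
\]
After changing the lift $a$, we may assume that $b=ac$ with $c\in T^+$.

Let $\zeta$ be a primitive $h$th root of unity, let $\sigma$ be the substitution $\tau\mapsto\zeta\tau$, and put $n=\zeta^{\rho^\vee}$. The element $n$ normalizes $T$, and $\sigma(b)=bn$. Therefore
\[
(an)^{-1}\sigma(a)=(n^{-1}cn)\,\sigma(c)^{-1}.
\]
The left side lies in $G(\C[\tau^{\pm1}])$ and the right side lies in $T^+$, so both are equal to $1$. It follows that
\[
g=a\tau^{-\rho^\vee}\qquad\text{and}\qquad Y=\Ad(\tau^{\rho^\vee})\log c
\]
are fixed by $\sigma$. Thus $g\in G(\C[w^{\pm1}])$, and $\Ad(g)\gamma=\varphi$ by (\ref{homogeneous}).

It remains to see that $g$ has no pole at $w=0$. The component of $Y$ in $\g_l$ lies in $\tau^{l+1}\g_l[[\tau]]$ and involves only powers of $\tau^h$. Since $l+1>-h$, this component lies in $\g_l[[w]]$, and for $l\ge0$ it lies in $w\g_l[[w]]$. Hence $Y\in\g[[w]]$ is nilpotent modulo $w$, and $g=g_0\exp(-Y)\in G(\C[[w]])$.
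\end{proof}

\begin{proposition}\label{irreducible}
The scheme $X$ is irreducible of dimension $D$, and $X^\circ$ is dense in $X$.
\end{proposition}

\begin{proof}
Let $\widetilde G$ be the simply connected cover of $G$, and let $\Gr$ be its affine Grassmannian in the variable $t=w^{-1}$. Consider
\[
\gamma'=t^N\gamma=t^Nf+t^{N-1}e_\theta.
\]
By (\ref{homogeneous}), $\gamma'$ is regular semisimple, and each of the $rh$ roots has valuation $N-1/h>0$ on it. Its centralizer in $\widetilde G$ is obtained by twisting the preimage $\widetilde T$ of $T$ by $\zeta^{\rho^\vee}$, which acts on $\widetilde T$ as a Coxeter element. By Theorem \ref{springer}, the affine Springer fiber $\Gr_{\gamma'}$ is a projective variety of dimension
\[
\tfrac12\big(rh(N-1/h)-r\big)=D-r.
\]
Its regular locus is one orbit of the centralizer, and the complement of the regular locus has smaller dimension.

We claim that the regular locus is irreducible. The $\C((t))$-points of the centralizer are the fixed points of the twisted Galois action on $\widetilde T(\C((t^{1/h})))$. A Coxeter element fixes no nonzero cocharacter, so these fixed points lie in
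\[
\widetilde T(\C[[t^{1/h}]])=\widetilde T\times\exp(t^{1/h}\mf{t}[[t^{1/h}]]).
\]
The fixed points in the first factor form the center of $\widetilde G$, which acts trivially on $\Gr$. The fixed points in the second factor form the exponential of a vector space, and it acts on $\Gr_{\gamma'}$ through a finite-dimensional quotient. This proves the claim.

Let $L$ be the group of $g\in\widetilde G(\C[w])$ with $g(0)=1$. The map $g\mapsto g^{-1}\widetilde G(\C[[t]])$ identifies $L$ with the open cell of $\Gr$. It identifies
\[
\Omega=\{g\in L\mid\Ad(g)\gamma\text{ has degree at most }N\text{ in }w\}
\]
with an open subvariety of $\Gr_{\gamma'}$. A point $g\in\Omega$ lies in the regular locus exactly when the coefficient of $w^N$ in $\Ad(g)\gamma$ is regular. Let $\Omega^\circ$ be the set of these points.

Let $G_f$ be the centralizer of $f$ in $G$. It is connected of dimension $r$. Consider the morphism
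\[
\pi:G_f\times\Omega\to X,\qquad (z,g)\mapsto\Ad(z)\Ad(g)\gamma.
\]
It is surjective. Indeed, if $g$ is as in Lemma \ref{conjugacy}, then $g(0)\in G_f$, and $g(0)^{-1}g$ lifts to $L$ because the affine line is simply connected. The image of $G_f\times(\Omega-\Omega^\circ)$ has dimension less than $D$, while every component of $X$ has dimension at least $D$. Hence $\Omega^\circ$ is nonempty and $\pi(G_f\times\Omega^\circ)$ is dense in $X$. This image is irreducible, has dimension at most $D$, and is contained in $X^\circ$.
\end{proof}

\subsection{Smooth points and Hamiltonian vector fields}

Next we examine $X$ infinitesimally along $X^\circ$.

\begin{lemma}\label{smooth}
Let $\varphi\in X^\circ$.
\begin{enumerate}[label=(\roman*)]
\item The differentials of the equations (\ref{equations}) are linearly independent at $\varphi$.
\item The Poisson bracket (\ref{poisson}) has rank at least $2D$ at $\varphi$.
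\item The Hamiltonian vector fields of the $P_{i,k}$ span the tangent space $T_\varphi X$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\varphi$ as a section of $\g\otimes\OO(N)$ on the projective line with coordinate $w$. Its value at every point is regular. At finite points this follows from Lemma \ref{conjugacy}, and at $w=\infty$ it is our hypothesis. By Theorem \ref{kostant}(i), the sequence of vector bundles
\[
\g\otimes\OO\xrightarrow{\ \ad\varphi\ }\g\otimes\OO(N)\xrightarrow{\ (dP_i(\varphi))\ }\bigoplus_i\OO(Nd_i)\longrightarrow0
\]
is exact. Twist it by the ideal sheaf $\OO(-1)$ of the point $w=0$. The kernel of the second map is then a quotient of $\g\otimes\OO(-1)$, so its first cohomology vanishes. Hence the second map is surjective on global sections. This map on global sections is the differential of the equations (\ref{equations}), which proves (i).

By (\ref{poisson}), a covector $\sum_m(\xi^m)_m$, with $\xi^1,\dots,\xi^N\in\g$, lies in the kernel of the Poisson tensor at $\varphi$ exactly when
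\[
\sum_{m=1}^{N+1-n}[\xi^m,\varphi_{m+n-1}]=0\qquad\text{for } n=N,N-1,\dots,1.
\]
This system is block triangular, and each diagonal block is $\ad\varphi_N$ up to sign. Its solution space thus has dimension at most $Nr$, which proves (ii).

By (i), the differentials $dP_{i,k}$ span a space of dimension $D+Nr$, and $\dim T_\varphi X=D$. By the bound just obtained, their Hamiltonian vector fields span a space of dimension at least $D$. These vector fields are tangent to $X$ because the $P_{i,k}$ Poisson commute. This proves (iii).
\end{proof}

\begin{theorem}\label{integral}
The scheme $X$ is a reduced and irreducible complete intersection of dimension $D$.
\end{theorem}

\begin{proof}
By Proposition \ref{irreducible}, $X$ is irreducible and its codimension equals the number of equations. So it is a complete intersection, and hence Cohen--Macaulay. It is generically smooth by Lemma \ref{smooth}(i), so it is reduced.
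\end{proof}

\section{Geometric description of Gaudin modules}\label{description}

In this section we relate $M(\nabla)$ to $X$ and prove Theorem \ref{structure}. Fix a Coxeter oper $\nabla$, and let $X$ be the variety attached to its constant $\kappa$. Write $M=M(\nabla)$ and $v=v_\nabla$, and filter $M$ by $F_nM=(F_n\U)v$.

\begin{theorem}\label{graded}
There is an isomorphism of graded $\C[\V]$-modules $\gr M\simeq\C[X]$. Consequently $\Dim M=D$, and $\Dim M/M'<D$ for every nonzero submodule $M'\subset M$.
\end{theorem}

\begin{proof}
Expand $a_i(t)=\sum_{k\ge1}a_{i,k}w^k$. The function $H_i(t)-a_i(t)$ is a polynomial of degree less than $Nd_i$ divided by $\prod_j(t-z_j)^{d_i}$. Its values therefore span the same space as its first $Nd_i$ coefficients at infinity. Hence $M=\U/K$, where $K$ is the left ideal generated by the commuting elements
\[
H_{i,k}-a_{i,k},\qquad 1\le i\le r,\quad 1\le k\le Nd_i.
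\]
List these elements as $q_1,q_2,\dots$, and let $n_1,n_2,\dots$ be the corresponding numbers $hk-d_i$. These numbers are positive unless $(i,k)=(r,1)$. By Lemma \ref{symbols}, the symbols $\bar q_j\in\gr_{n_j}\U$ are exactly the equations (\ref{equations}) of $X$.

We must show that $\gr K$ is generated by the $\bar q_j$. We follow the usual Koszul argument, as in \cite{FO05}. Let $0\neq b\in K$, and write $b=\sum b_jq_j$ with $b_j\in F_{n-n_j}\U$ and $n$ as small as possible. Suppose that $\sum\bar b_j\bar q_j=0$ in $\gr_n\U$. By Theorem \ref{integral}, the Koszul complex of the $\bar q_j$ has no first homology. So there are $c_{jk}=-c_{kj}\in F_{n-n_j-n_k}\U$ with $\bar b_j=\sum_k\bar c_{jk}\bar q_k$. Because the $q_j$ commute,
\[
b=\sum_j\Big(b_j-\sum_kc_{jk}q_k\Big)q_j,
\]
which contradicts the minimality of $n$. Thus the symbol of $b$ is $\sum\bar b_j\bar q_j$, and $\gr M=\C[X]$.

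Let $\U_n$ be the standard filtration of $\U$. There is a constant $C$ with $\U_nv\subset F_{Cn}M$ for all $n$. On the other hand, $(e_{-\theta})_1$ acts on $v$ by a scalar, and all other basis elements have positive degree. Ordering monomials with $(e_{-\theta})_1$ on the right, we get $F_nM\subset\U_nv$. It follows that $\Dim M/M'$ is the Krull dimension of $\C[X]/\gr M'$ for every submodule $M'$. If $M'\neq0$, then $\gr M'$ is a nonzero ideal in the domain $\C[X]$. The remaining assertions follow.
\end{proof}

Our next result is the analogue of the uniqueness of Whittaker vectors.

\begin{theorem}\label{eigenvectors}
Every eigenvector of $\A$ in $M(\nabla)$ is a multiple of $v_\nabla$. In particular, the endomorphisms of $M(\nabla)$ are scalars, and $M(\nabla)\simeq M(\nabla')$ only if $\nabla=\nabla'$.
\end{theorem}

\begin{proof}
Let $v'=bv$ be an eigenvector, where $b\in F_n\U$ and $v'\notin F_{n-1}M$. Its symbol is the nonzero function $\bar b|_X$. Fix $(i,k)$ and put $e=hk-d_i$. For some $c\in\C$,
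\[
cv'=(H_{i,k}-a_{i,k})v'=[H_{i,k},b]v.
\]
By (\ref{commutator}), the right side lies in $F_{n+e-(h-1)}M$, and its symbol in this degree is $\{P_{i,k},\bar b\}|_X$. Since $2\le d_i\le h$, we have $e\ne h-1$. If $e>h-1$, then $cv'$ has smaller degree, so this symbol vanishes. If $e<h-1$, then $cv'\in F_{n-1}M$, so $c=0$ and the symbol vanishes again.

Thus $\bar b|_X$ is annihilated by the Hamiltonian vector fields of all $P_{i,k}$. By Lemma \ref{smooth}(iii), its differential vanishes on $X^\circ$, and by Theorem \ref{integral} it is constant. So $n=0$ and $v'\in F_0M=\C v$.
\end{proof}

\begin{theorem}\label{socle}
The annihilator of $M(\nabla)$ is a minimal primitive ideal of $\U$, and $M(\nabla)$ has a unique irreducible submodule.
\end{theorem}

\begin{proof}
The center of $\U$ lies in $\A$, so it acts on $M$ by a character. Let $B$ be the corresponding central quotient of $\U$. The ideal $\gr\Ann M\subset\C[\V]$ is a Poisson ideal which vanishes on $X$. Its zero set therefore contains the symplectic leaf through any point of $X^\circ$. By Lemma \ref{smooth}(ii) and Theorem \ref{dimension}(i),
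\[
\Dim\U/\Ann M\ge\Dim\gr(\U/\Ann M)\ge2D.
\]
By Theorem \ref{primitive}(i), $M$ is a faithful $B$-module. This is the first assertion.

Let $I$ be the smallest nonzero ideal of $B$. Then $IM\ne0$. If $M'\subset M$ is a nonzero submodule, Theorems \ref{graded} and \ref{dimension}(ii) give $\Dim\U/\Ann(M/M')<2D$. So $M/M'$ is not faithful over $B$, and $IM\subset M'$. Hence $IM$ is the smallest nonzero submodule of $M$.
\end{proof}

\section{A criterion for irreducibility}\label{irreducibility}

In this section we prove Theorem \ref{main}. We first detect regular monodromy by a rank condition on the coefficients of an oper. Then we show that the minors which express this condition lie in the nonminimal primitive ideals of $\U$.

\subsection{Local monodromy}

Recall that an element of $G^\vee$ is \emph{regular} if its centralizer has dimension $r$. Let $\nabla$ be an oper, let $1\le j\le N$, and let $n\ge1$. With $R_j(y)$ as in (\ref{local}), consider the operator
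\[
\Theta_{j,n}(\nabla)=y\partial_y+\ad R_j(y)\qquad\text{on}\qquad y^{-n}\gv[[y]]\big/y^{n+1}\gv[[y]].
\]

\begin{lemma}\label{kernel}
\begin{enumerate}[label=(\roman*)]
\item If the monodromy of $\nabla$ around $z_j$ is regular, then $\dim\ker\Theta_{j,n}(\nabla)=r$.
\item If this monodromy is trivial and $n$ is an eigenvalue of $\ad R_j(0)$, then $\dim\ker\Theta_{j,n}(\nabla)>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gauge transformations by $G^\vee(\C[[y]])$ do not change the dimension of the kernel. So we may assume that $R_j(y)=s+\sum_{k\ge0}\nu_ky^k$ is in the normal form of Theorem \ref{levelt}. Put
\[
\mf{l}_k=\{x\in\gv\mid[s,x]=-kx\},\qquad\mf{l}=\bigoplus_{k\in\Z}\mf{l}_k,\qquad\nu=\sum_k\nu_k.
\]
Then $\mf{l}$ is the reductive centralizer of $\exp(2\pi is)$, it has rank $r$, and $\nu\in\mf{l}_{\ge0}$ is nilpotent. The operator $\Theta_{j,n}(\nabla)$ is the sum of the semisimple operator $y\partial_y+\ad s$ and the commuting nilpotent operator $\sum y^k\ad\nu_k$. The kernel of the former is $\bigoplus_{|k|\le n}y^k\mf{l}_k$. Hence $\ker\Theta_{j,n}(\nabla)$ is the kernel of $\ad\nu$ on $\mf{l}_{\ge-n}/\mf{l}_{>n}$.

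In case (ii), $\nu=0$. The kernel then contains $\mf{l}_0\oplus\mf{l}_{-n}$, which has dimension greater than $r$.

In case (i), $\nu$ is a regular nilpotent element of $\mf{l}$. Choose a Borel subalgebra $\mf{b}\subset\mf{l}_{\ge0}$ of $\mf{l}$ whose nilradical $\mf{n}=[\mf{b},\mf{b}]$ contains $\nu$ and $\mf{l}_{>0}$. Then $[\nu,\mf{b}]=\mf{n}$, and the centralizer of $\nu$ in $\mf{l}$ is an $r$-dimensional subspace of $\mf{b}$. Therefore the preimage of $\mf{l}_{>n}$ under $\ad\nu$ lies in $\mf{b}$ and has dimension $r+\dim\mf{l}_{>n}$. Its quotient by $\mf{l}_{>n}$ is the required kernel.
\end{proof}

\subsection{Primitive ideals}

In this subsection, roots, weights and $\rho$ refer to the semisimple Lie algebra $\g^{\oplus N}$. We write $\Delta(\lambda)$ for the Verma module of highest weight $\lambda$ and $L(\lambda)$ for its irreducible quotient. For a simple root $\alpha$ and an integer $n\ge1$, put
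\[
J_{\alpha,n}=\bigcap_\lambda\Ann L(\lambda),
\]
where $\lambda$ runs over the dominant integral weights with $\langle\lambda+\rho,\alpha^\vee\rangle=n$. The following lemma is a form of the classical description of almost minimal primitive ideals \cite{Jan}. We include a proof.

\begin{lemma}\label{ideals}
Every primitive ideal $P\subset\U$ with $\Dim\U/P<2D$ contains $J_{\alpha,n}$ for some $\alpha$ and $n$.
\end{lemma}

\begin{proof}
By Theorem \ref{primitive}, $P=\Ann L(\lambda)$ for a weight $\lambda$ such that $\Delta(\lambda)$ is reducible. So $\langle\lambda+\rho,\beta^\vee\rangle\in\Z_{>0}$ for some positive root $\beta$. Among all such pairs $(\lambda,\beta)$, choose one where $\beta$ has the smallest height.

We claim that $\beta$ is simple. If not, choose a simple root $\alpha$ with $\langle\alpha,\beta^\vee\rangle>0$. Then $s_\alpha\beta$ is a positive root of smaller height. Put $m=\langle\lambda+\rho,\alpha^\vee\rangle$. If $m\in\Z_{>0}$, then the pair $(\lambda,\alpha)$ contradicts our choice. If $m\in\Z_{\le0}$, then $(\lambda,s_\alpha\beta)$ does. If $m\notin\Z$, then $(s_\alpha(\lambda+\rho)-\rho,s_\alpha\beta)$ does, by Theorem \ref{primitive}(iv). This proves the claim.

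Now let $\alpha=\beta$ and $n=\langle\lambda+\rho,\alpha^\vee\rangle$. Let $\mf{n}^-$ be the span of the negative root vectors, and let $f_\alpha$ be the one of weight $-\alpha$. For $\lambda'$ in the affine hyperplane $\langle\lambda'+\rho,\alpha^\vee\rangle=n$, consider the generalized Verma module
\[
\Delta_\alpha(\lambda')=\Delta(\lambda')/\Delta(\lambda'-n\alpha).
\]
These modules are all realized on the space $\U(\mf{n}^-)/\U(\mf{n}^-)f_\alpha^n$, and the matrix coefficients of each element of $\U$ are polynomial in $\lambda'$. If $\lambda'$ is dominant integral and its other coordinates are large enough, then $\Delta_\alpha(\lambda')\to L(\lambda')$ is injective on any prescribed finite set of graded components. Such $\lambda'$ are Zariski dense in the hyperplane. Hence every matrix coefficient of every element of $J_{\alpha,n}$ vanishes identically. So $J_{\alpha,n}$ annihilates $\Delta_\alpha(\lambda)$ and its quotient $L(\lambda)$.
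\end{proof}

The matrix entries of $\Theta_{j,n}(\nabla)$ are affine functions of the Laurent coefficients of the $a_i(t)$ at $z_j$. Substituting $H_i(t)$ for $a_i(t)$ gives a square matrix $\Theta_{j,n}$ of size $d=(2n+1)\dim\gv$ with entries in the commutative algebra $\A$.

\begin{lemma}\label{minors}
If $\alpha$ is a simple root of the $j$th summand of $\g^{\oplus N}$, then all minors of $\Theta_{j,n}$ of size $d-r$ lie in $J_{\alpha,n}$.
\end{lemma}

\begin{proof}
Let $\delta$ be such a minor, and let $\lambda$ be dominant integral with $\langle\lambda+\rho,\alpha^\vee\rangle=n$. The element $\delta\in\U$ is defined for every shift $\mu$ and all distinct $z_1,\dots,z_N$, and its action on $L(\lambda)$ is a regular function of these parameters. So it suffices to show that this action vanishes on the dense set of Theorem \ref{known}(iii). There $\A$ acts diagonalizably. Each eigenvalue is an oper with trivial monodromy around $z_j$, and the roots $\pm\alpha^\vee$ of $\gv$ show that $n$ is an eigenvalue of the adjoint action of its residue. By Lemma \ref{kernel}(ii), all eigenvalues of $\delta$ are zero. Hence $\delta$ acts by zero.
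\end{proof}

\subsection{Irreducibility of Gaudin modules}

We can now prove our main result.

\begin{theorem}\label{criterion}
Let $\nabla$ be a Coxeter oper. The module $M(\nabla)$ is irreducible if one of the following conditions holds:
\begin{enumerate}[label=(\roman*)]
\item the monodromy of $\nabla$ around each $z_j$ is regular;
\item the central character of $M(\nabla)$ is nonresonant.
\end{enumerate}
In either case, every nonzero module generated by an eigenvector of $\A$ with eigenvalue $\nabla$ is isomorphic to $M(\nabla)$.
\end{theorem}

\begin{proof}
The module $M(\nabla)$ is cyclic, and it is nonzero by Theorem \ref{graded}. Suppose that it is reducible. Then it has an irreducible quotient $Q$ by a nonzero submodule. Put $P=\Ann Q$. By Theorems \ref{graded} and \ref{dimension}(ii),
\[
\Dim\U/P\le2\Dim Q<2D.
\]
By Theorem \ref{primitive}, some Verma module with the central character of $Q$ is reducible, so (ii) fails.

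By Lemma \ref{ideals}, $P\supset J_{\alpha,n}$ for some $n$ and some simple root $\alpha$, say of the $j$th summand. By Lemma \ref{minors}, the minors of $\Theta_{j,n}$ of size $d-r$ annihilate $Q$. They act on the nonzero image of $v_\nabla$ by the corresponding minors of $\Theta_{j,n}(\nabla)$. Hence $\dim\ker\Theta_{j,n}(\nabla)>r$, and (i) fails by Lemma \ref{kernel}(i).

The last assertion holds because any such module is a quotient of $M(\nabla)$.
\end{proof}

Together with Theorem \ref{eigenvectors}, this proves Theorem \ref{main}.

\begin{corollary}\label{classification}
Fix a nonresonant central character of $\U$. The Coxeter opers $\nabla$ for which $M(\nabla)$ has this central character form a variety isomorphic to $\C^\times\times\C^{D-1}$. The map $\nabla\mapsto M(\nabla)$ is a bijection from this variety to the set of isomorphism classes of irreducible modules with this central character which contain an eigenvector of $\A$ not annihilated by $\sum_je_{-\theta}^{(j)}$.
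\end{corollary}

\begin{proof}
The coefficients in the partial fraction expansions of the $a_i(t)$ are $D+Nr$ independent coordinates. The central character prescribes the $Nr$ coefficients of $(t-z_j)^{-d_i}$. The constant $\kappa$ is the sum of the coefficients of $(t-z_j)^{-1}$ in $a_r(t)$. Since $d_r\ge2$, it is a nonzero linear function of the remaining $D$ coordinates. This proves the first assertion. By Theorem \ref{criterion}(ii) and the discussion after Definition \ref{coxeter}, the map is well defined and surjective. It is injective by Theorem \ref{eigenvectors}.
\end{proof}

\begin{remark}\label{sharp}
Some hypothesis is needed in Theorem \ref{criterion}. Let $N\ge2$, and suppose that the coefficients of a Coxeter oper $\nabla$ have no pole at $z_N$. Then $\nabla$ is also a Coxeter oper for the points $z_1,\dots,z_{N-1}$. Its Gaudin module for these points, with the last copy of $\g$ acting trivially, is a nonzero quotient of $M(\nabla)$ of smaller dimension. We expect that $M(\nabla)$ is reducible whenever one of the monodromies is not regular, but we have not proved this.
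\end{remark}

\appendix
\section{Preliminaries}\label{preliminaries}

Here we state the standard results used in the body of the paper.

\subsection{Regular elements}\label{regular elements}

Let $\g^{\mathrm{reg}}$ be the set of elements of $\g$ whose centralizer has dimension $r$. The following results are due to Kostant \cite{Kos59,Kos63}.

\begin{theorem}\label{kostant}
\begin{enumerate}[label=(\roman*)]
\item For $x\in\g^{\mathrm{reg}}$, the differential of $(P_1,\dots,P_r):\g\to\C^r$ at $x$ is surjective with kernel $[\g,x]$.
\item The map $(g,x)\mapsto(x,\Ad(g)x)$ from $G\times\g^{\mathrm{reg}}$ to $\g^{\mathrm{reg}}\times_{\C^r}\g^{\mathrm{reg}}$ is smooth and surjective. The fiber of $\g\to\C^r$ through a regular semisimple element is a single orbit.
\item The centralizer of $f$ in the adjoint group is connected.
\item The element $E=f+e_\theta$ is regular semisimple. For a primitive $h$th root of unity $\zeta$, the element $\zeta^{\rho^\vee}$ acts on the centralizer of $E$ as a Coxeter element.
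\end{enumerate}
\end{theorem}

A Coxeter element $c$ has no nonzero fixed vector in the Cartan subalgebra, and $\det(1-c)$ is the determinant of the Cartan matrix. The fixed points of $c$ in a maximal torus of the simply connected group $\widetilde G$ form a group of this order, so they form the center of $\widetilde G$.

\subsection{Affine Springer fibers}

Let $\Gr=\widetilde G(\C((t)))/\widetilde G(\C[[t]])$. For $\xi\in\g((t))$, the affine Springer fiber $\Gr_\xi$ is the set of cosets of elements $g$ with $\Ad(g^{-1})\xi\in\g[[t]]$, with its reduced structure. Its \emph{regular locus} is the open subset where $\Ad(g^{-1})\xi$ is regular modulo $t$. The next theorem is due to Kazhdan--Lusztig \cite{KL}, with the dimension formula proved in general by Bezrukavnikov \cite{Bez}.

\begin{theorem}\label{springer}
Let $\xi$ be regular semisimple and topologically nilpotent, and suppose that its centralizer $Z$ is an anisotropic torus over $\C((t))$. Let $m$ be the sum of the valuations of $\alpha(\xi)$ over all roots $\alpha$. Then $\Gr_\xi$ is a projective variety of dimension $(m-r)/2$. Its regular locus is a single orbit of $Z(\C((t)))$, and the complement of the regular locus has smaller dimension.
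\end{theorem}

\subsection{Enveloping algebras}

The first theorem can be found in \cite[Ch.~6, Ch.~9]{KrL}; its second part is the inequality of Gabber and Joseph. The second theorem is taken from \cite{Duf} and \cite[Kap.~5, Kap.~7]{Jan}. We state both for $\U=\U(\g^{\oplus N})$, whose Lie algebra has $D$ positive roots.

\begin{theorem}\label{dimension}
\begin{enumerate}[label=(\roman*)]
\item If $R$ is an algebra with an exhaustive nonnegative filtration, then $\Dim\gr R\le\Dim R$.
\item If $Q$ is a finitely generated $\U$-module, then $\Dim\U/\Ann Q\le2\Dim Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{primitive}
\begin{enumerate}[label=(\roman*)]
\item The ideal $\Ann\Delta(\lambda)$ is generated by the kernel of the central character of $\Delta(\lambda)$, and it is a minimal primitive ideal. The quotient $B$ is a domain with $\Dim B=2D$, and its proper quotients have smaller dimension. It has finite length as a bimodule, and hence a smallest nonzero ideal.
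\item Every primitive ideal of $\U$ has the form $\Ann L(\lambda)$.
\item $\Delta(\lambda)$ is reducible if and only if $\langle\lambda+\rho,\beta^\vee\rangle\in\Z_{>0}$ for some positive root $\beta$.
\item If $\alpha$ is a simple root and $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z$, then $L(\lambda)$ and $L(s_\alpha(\lambda+\rho)-\rho)$ have the same annihilator.
\end{enumerate}
\end{theorem}

\subsection{Connections with a simple pole}

We use Levelt's normal form, in the group theoretic version of \cite{BV}.

\begin{theorem}\label{levelt}
Let $R(y)\in\gv[[y]]$ be convergent. The connection $y\partial_y+R(y)$ is gauge equivalent under $G^\vee(\C[[y]])$ to
\[
y\partial_y+s+\sum_{k\ge0}\nu_ky^k,
\]
where $s$ and $\nu_0$ are the semisimple and nilpotent parts of $R(0)$, and $[s,\nu_k]=-k\nu_k$. Its monodromy is conjugate to the element with Jordan decomposition $\exp(-2\pi is)\exp(-2\pi i\sum_k\nu_k)$.
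\end{theorem}

\end{document}
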